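\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chir}{\chi_{\mathrm{reg}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\title{On large regular induced subgraphs and partitions into regular subgraphs in the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Sudakov and Wormald placed the order of the largest regular induced subgraph of $G_{n,1/2}$ between $o(n^{2/3})$ and $2n^{2/3}$. We close this gap. The order is asymptotic to $(2e^2/\pi)^{1/3}n^{2/3}$, its fluctuations are bounded in probability, and we find its limiting distribution. We also determine the least number of regular induced subgraphs into which the vertex set can be partitioned. With high probability this number takes one of two consecutive values, and for almost all $n$ it is exactly $\lceil(\pi n/2)^{1/3}\rceil$.
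\end{abstract}

\section{Introduction}

Cliques and independent sets are regular graphs. Ramsey's theorem therefore tells us that an $n$-vertex graph has a regular induced subgraph of order $\Omega(\log n)$, and that its vertices can be partitioned into $O(n/\log n)$ sets inducing regular subgraphs. It is natural to ask how much is gained, in either statement, by allowing regular graphs of arbitrary degree. We begin with the first statement, and write $f(G)$ for the largest order of a regular induced subgraph of $G$.

The study of $f$ goes back to Erd\H{o}s, Fajtlowicz and Staton (see \cite[p.~85]{CG}), who asked for its minimum over all $n$-vertex graphs. Bollob\'as showed that this minimum is at most $n^{1/2+o(1)}$, and his bound was improved by Alon, Krivelevich and Sudakov \cite{AKS} and recently by Dyson and McKay \cite{DM}. Krivelevich, Sudakov and Wormald \cite{KSW} took up the problem of finding $f$ for a typical graph. They proved that with high probability $f(G_{n,1/2})\le 2n^{2/3}$, and that $f(G_{n,1/2})\ge k$ with high probability whenever $k=o(n^{2/3})$. These bounds, which to our knowledge have not been improved, leave even the order of magnitude undetermined. Our first theorem solves the problem. Put
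\[
\gamma(b)=\sqrt{2e}\left(\frac{2}{\pi b}\right)^{b/2},\qquad
\lambda_b=\binom nb\gamma(b)\sum_{d\in\Z:\ bd\text{ even}}e^{-(d-(b-1)/2)^2}.
\]
The last sum depends only on $b$ modulo $4$.

\begin{theorem}\label{thm:largest}
Uniformly over integers $1\le x\le n$,
\[
\PP[f(G_{n,1/2})<x]=\exp\Big(-\sum_{b=x}^n\lambda_b\Big)+o(1).
\]
In particular, let $\alpha=(2e^2/\pi)^{1/3}\approx1.6755$ and
\[
k_n=\alpha n^{2/3}-\frac{\alpha^2}{3}n^{1/3}-\frac29\log n.
\]
Then for every function $\omega(n)\to\infty$, with high probability $|f(G_{n,1/2})-k_n|\le\omega(n)$.
\end{theorem}

The width of this window cannot be reduced, since every integer at bounded distance from $k_n$ is attained with probability bounded away from zero.

We turn to partitions. Let $\chir(G)$ be the least $t$ for which there is a partition $V(G)=V_1\cup\dots\cup V_t$ with every $G[V_i]$ regular. The degree may vary from part to part. Here the concentration is as strong as one could hope for.

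\begin{theorem}\label{thm:partition}
Let $\tau=(\pi n/2)^{1/3}$. With high probability,
\[
\lceil\tau-n^{-1/4}\rceil\le\chir(G_{n,1/2})\le\lceil\tau+n^{-1/4}\rceil.
\]
\end{theorem}

The two bounds coincide for a set of integers $n$ of density one. Notice that $\chir$ exceeds the trivial lower bound $n/f$ by a factor tending to $e^{2/3}$.

Our approach comes from the work of Ferber, Hardiman and Krivelevich \cite{FHK}, who found large induced subgraphs and partitions of $G_{n,1/2}$ with degrees prescribed modulo a fixed $q$. They expand the degree conditions in a Fourier series, deduce that the conditions on overlapping vertex sets are almost independent, and apply the second moment method. We carry this out for exact degrees. For a set of size $b$ the role of $q$ is played by $\sqrt{\pi b/2}$, and $\tau$ is the point at which the number of parts equals this quantity.

For one vertex set, the resulting Fourier integral was evaluated by McKay and Wormald \cite{MW}. We follow their way of isolating the peaks of the integrand, and we control the higher order terms by concentration, in the spirit of Isaev and McKay \cite{IM}. The effect of prescribing a small induced subgraph was studied in \cite{KSW} and by McKay \cite{McKay}. For partitions we need a local limit theorem for $\Theta(n^{1/3})$ overlapping sets at once. It shows that near independence actually fails: two typical partitions are positively correlated by a factor $\exp(\Theta(n^{1/3}))$. We cancel this factor by putting weights on the edges between the parts. The general idea of repairing a second moment with weights is due to Achlioptas and Peres \cite{AP}.

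\paragraph{Notation}
Logarithms are natural, and $(c)_3=c(c-1)(c-2)$. We encode a graph by signs $\xi_e$, where $\xi_e=1$ if the pair $e$ is an edge and $\xi_e=-1$ otherwise. The \emph{signed degree} of a vertex $v$ in a set $B\ni v$ is
\[
D_B(v)=\sum_{u\in B\setminus\{v\}}\xi_{uv}=2\deg_{G[B]}(v)-(|B|-1).
\]
We say that $B$ has \emph{level} $a$ if $D_B(v)=a$ for all $v\in B$. Thus $G[B]$ is regular exactly when $B$ has some level. An integer $a$ is \emph{admissible} for $b$ if $a=2d-(b-1)$ for an integer $d$ with $bd$ even. Only admissible levels can occur. For a matrix $H$, the operator norm is $\|H\|$. For a real $x$, the distance to $\pi\Z$ is $\|x\|_\pi$.

\section{Auxiliary results}

This section collects the estimates on degree sequences that both theorems need.

\subsection{Concentration bounds}

We use three standard bounds on exponential moments.

\begin{lemma}\label{lem:conc}
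\begin{enumerate}[(i)]
\item If $Y$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\E e^{Y-\E Y}\le e^{L^2/2}$.
\item If $Y$ is a function of a uniformly random permutation of $n$ points that changes by at most $L$ under any transposition, then $\E e^{Y-\E Y}\le e^{O(nL^2)}$.
\item If $Y$ is a polynomial of degree at most two in independent uniform signs, with $\E Y=0$ and $\E Y^2=o(1)$, then $\E e^Y=1+o(1)$.
\end{enumerate}
\end{lemma}

Part (i) is \cite[Theorem 5.5]{BLM}, and (ii) is the bounded differences estimate for permutations \cite{McD}. Part (iii) follows by expanding $e^Y$ and using the hypercontractive bound $\|Y\|_q\le(q-1)\|Y\|_2$ for $q\ge2$ \cite[Theorem 9.21]{OD}.

\subsection{Key technical lemmas}

In the following statements $k\to\infty$, and $M=\lceil\sqrt k\log^2k\rceil$. The proofs are in Section \ref{sec:proofs}.

\begin{definition}
A \emph{system} is a list of vertex sets $B_1,\dots,B_m$, called \emph{blocks}, with $1\le m=O(\sqrt k)$ and $b_i:=|B_i|=k+O(1)$. We write $c_{ij}=|B_i\cap B_j|$ for $i\ne j$. A pair of vertices is \emph{shared} if it lies in at least two blocks. The system is \emph{two-layered} if its blocks can be split into at most two families, each consisting of disjoint sets.
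\end{definition}

All estimates are uniform once the implied constants in the hypotheses are fixed. In the next two lemmas the signs $\xi_e$ are independent but may be biased, and we write $\mu_e=\E\xi_e$. The first lemma is an upper bound that tolerates intersections of linear size.

\begin{lemma}\label{lem:upper}
Consider a two-layered system with all $c_{ij}\le k/100$, and suppose that all $|\mu_e|\le\mu\le1/10$. For any integers $a_{i,v}$,
\[
\PP[D_{B_i}(v)=a_{i,v}\text{ for all $i$ and }v\in B_i]\le
\exp\Big(O\Big(m+mk\mu^2+\sum_{i<j}\frac{c_{ij}^3}{k^2}\Big)\Big)\prod_{i=1}^m\gamma(b_i).
\]
\end{lemma}

For smaller intersections we have an asymptotic formula.

\begin{lemma}\label{lem:llt}
Consider a system that is two-layered or has $m=O(1)$, and in which all $c_{ij}\le M$. Suppose that $\mu_e=O(1/k)$ for shared pairs and $\mu_e=0$ for all others. If $a_i$ is admissible for $b_i$ and $\sum_ia_i^2=O(1)$, then
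\[
\PP[B_i\text{ has level $a_i$ for all }i]=(1+o(1))\exp\Big(\sum_{i<j}\frac{(c_{ij})_3}{2k^2}\Big)\prod_{i=1}^m\gamma(b_i)e^{-a_i^2/4}.
\]
\end{lemma}

The case $m=1$ agrees with the formula of \cite{MW}. We also record two bounds for a single set, the first of which is in \cite{KSW}.

\begin{corollary}\label{cor:one}
Uniformly in $b\ge1$, every degree sequence has probability $O(\gamma(b))$ in $G_{b,1/2}$. Uniformly in $b$ and $a$, the vertex set of $G_{b,1/2}$ has level $a$ with probability $O(\gamma(b)e^{-a^2/8})$.
\end{corollary}

The last lemma is crude, but it allows intersections of any size.

\begin{lemma}\label{lem:crude}
Partition the vertices of $G_{b,1/2}$ into classes, the largest of which has size $b-\ell$. Conditionally on all pairs inside the classes, every degree sequence has probability at most $e^{\ell+1}(\ell+1)^{-b/2}$.
\end{lemma}

\subsection{Proofs of key lemmas}\label{sec:proofs}

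We first set up the Fourier integral common to Lemmas \ref{lem:upper} and \ref{lem:llt}. For the latter, put $a_{i,v}=a_i$ and $\mu=\max_e|\mu_e|$. Under either hypothesis, once $k$ is large, each vertex lies in $O(1)$ blocks and in at most $k/100$ shared pairs.

Index the coordinates of $\R^N$ by the pairs $(i,v)$ with $v\in B_i$, so that $N=\sum_ib_i=O(k^{3/2})$. For $\theta\in\R^N$ and a pair $e=uv$ contained in some block, let
\[
x_e=\sum_{i:\,e\subseteq B_i}(\theta_{i,u}+\theta_{i,v}).
\]
Then $\sum_{i,v}\theta_{i,v}D_{B_i}(v)=\sum_ex_e\xi_e$. We may assume that $a_{i,v}\equiv b_i-1\pmod2$, as otherwise the probability is zero. All the differences $D_{B_i}(v)-a_{i,v}$ are then even, so the probability we want is
\begin{equation}\label{eq:inversion}
P=\pi^{-N}\int_{(\R/\pi\Z)^N}\Phi(\theta)\,d\theta,\qquad
\Phi(\theta)=e^{-\ii\langle a,\theta\rangle}\prod_e\varphi_e(x_e),
\end{equation}
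where $\varphi_e(x)=\cos x+\ii\mu_e\sin x$. From
$|\varphi_e(x)|^2=1-(1-\mu_e^2)\sin^2x=\cos^2x\,(1+\mu_e^2\tan^2x)$ we get
\begin{equation}\label{eq:phi}
|\varphi_e(x)|\le e^{-\|x\|_\pi^2/6}\ \text{ for all }x,\qquad
|\varphi_e(x)|\le e^{-(1-3\mu^2)x^2/2}\ \text{ for }|x|\le1.
\end{equation}
Adding $\pi/2$ to all coordinates of one block does not change $|\Phi|$. In Lemma \ref{lem:llt} it does not change $\Phi$ either, because admissibility makes $\sum_{v\in B_i}(D_{B_i}(v)-a_i)$ divisible by $4$.

Let $Q$ be the symmetric matrix with $\theta^TQ\theta=\sum_ex_e^2$. Write $Q=Q_0+R$, where $Q_0$ is block diagonal with blocks $(b_i-2)I+J$, and $J$ is the all-ones matrix. For $i\ne j$, the $(i,j)$ block of $R$ equals $(c_{ij}-2)I+J$ on the rows and columns indexed by $B_i\cap B_j$, and is zero elsewhere. Put $H=Q_0^{-1/2}RQ_0^{-1/2}$. Its diagonal blocks vanish. Bounding $\|R\|$ by the largest row sum gives $\|H\|=O(\max c_{ij}/k)$ and $\|H\|\le1/2$. In particular, all eigenvalues of $Q$ are $\Theta(k)$.

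The inverse of $(b-2)I+J$ in dimension $b$ is $(b-2)^{-1}(I-J/(2b-2))$. In dimension $c$, the matrix $(c-2)I+J$ has the eigenvalue $2c-2$ once and the eigenvalue $c-2$ with multiplicity $c-1$. Since $(c-1)(c-2)^2+(2c-2)^2=c^2(c-1)$, it follows that
\begin{equation}\label{eq:trace}
\tr H^2=2\sum_{i<j}\left(\frac{c_{ij}^2(c_{ij}-1)}{k^2}+O\Big(\frac{c_{ij}^3}{k^3}\Big)\right).
\end{equation}
Also $\det((b-2)I+J)=2e^{-2}b^b(1+O(1/b))$. As $m=o(k)$, this yields
\begin{equation}\label{eq:Gamma}
\Gamma:=2^m\pi^{-N}\int_{\R^N}e^{-\theta^TQ\theta/2}\,d\theta
=(1+o(1))\,e^{m/2}\det(I+H)^{-1/2}\prod_i\gamma(b_i).
\end{equation}

Let $\rho=k^{-1/5}$ and $\mathcal C=[-\rho,\rho]^N$. Let $\mathcal C^*$ be the union of the $2^m$ disjoint translates of $\mathcal C$ obtained by adding $\pi/2$ to all coordinates of some of the blocks.

\begin{claim}\label{claim:local}
The integral of $\pi^{-N}|\Phi|$ over the complement of $\mathcal C^*$ is at most
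\[
\Gamma\exp\big(O(N\mu^2)-\Omega(k^{3/5})\big).
\]
\end{claim}

\begin{proof}
Given $\theta$, call a block \emph{clustered at} $z\in\{0,\pi/2\}$ if at least nine tenths of its coordinates are within $\rho/2$ of $z$ modulo $\pi$.

Consider a block of size $b$, and omit its index from the notation. Call a pair $uv$ in it \emph{bad} if it is shared or if $\|\theta_u+\theta_v\|_\pi>\rho/4$. Suppose that at most $b^2/100$ unshared pairs are bad. Then at most $b^2/50$ pairs are bad in total, so some vertex $u$ lies in at most $3b^2/50$ triples containing a bad pair. The other triples through $u$ cover at least $0.9b$ vertices. If $uvw$ is one of them, then
\[
2\theta_v=(\theta_u+\theta_v)+(\theta_v+\theta_w)-(\theta_u+\theta_w)
\]
shows that $\theta_v$ is within $3\rho/8$ of $0$ or of $\pi/2$. The same holds for $\theta_u$ and $\theta_w$, with the same centre because the pairs are not bad. So the block is clustered.

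Consequently, if some block is not clustered, then \eqref{eq:phi} gives $|\Phi(\theta)|\le e^{-\Omega(k^2\rho^2)}=e^{-\Omega(k^{8/5})}$. This is small enough, since $\Gamma\ge e^{-O(N\log k)}$ and $N=O(k^{3/2})$.

It remains to treat those $\theta$ for which every block is clustered. By symmetry we may assume that all blocks are clustered at $0$, and multiply by $2^m$. Let $T\ne\emptyset$ be the set of coordinates with $\|\theta_{i,v}\|_\pi>\rho$. Each $(i,v)\in T$ gives at least $k/2$ unshared pairs $e=uv\subseteq B_i$ with $\|\theta_{i,u}\|_\pi\le\rho/2$, and hence $\|x_e\|_\pi\ge\rho/2$. Different elements of $T$ give different pairs. Together these pairs contribute a factor $e^{-\Omega(k^{3/5}|T|)}$ to $|\Phi|$.

Let $Q_T$ be the matrix of $\sum x_e^2$, summed over the pairs for which $x_e$ involves no coordinate of $T$. By \eqref{eq:phi} these pairs contribute at most $\exp(-(1-3\mu^2)\theta^TQ_T\theta/2)$. Keeping only the unshared pairs, we see that on the coordinates outside $T$ the least eigenvalue of $Q_T$ is at least $\min_i(0.9b_i-2-k/50)\ge k/2$. Let $Q'$ be obtained from $Q_T$ by putting $k$ in the diagonal positions indexed by $T$. The matrix $Q-Q_T$ is positive semidefinite with trace $O(k|T|)$. By the concavity of $\log\det$,
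\[
\log\det Q-\log\det Q'\le\tr\big(Q'^{-1}(Q-Q')\big)\le\frac2k\tr(Q-Q_T)=O(|T|).
\]
Integrating, we find that a given set $T$ contributes at most
\[
\Gamma\,(1-3\mu^2)^{-N/2}\Big(O(\sqrt k)\,e^{-\Omega(k^{3/5})}\Big)^{|T|}.
\]
There are at most $N^{j}$ sets $T$ of size $j$, and summing over $j\ge1$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
By \eqref{eq:phi}, the set $\mathcal C^*$ contributes at most $\Gamma(1-3\mu^2)^{-N/2}$ to \eqref{eq:inversion} in absolute value. With Claim \ref{claim:local} this gives $P\le2\Gamma e^{O(N\mu^2)}$. Since $\tr H=0$ and $\|H\|\le1/2$, we have $-\log\det(I+H)\le\tr H^2$. Now apply \eqref{eq:trace} and \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:llt}]
Let $\theta$ be a centred Gaussian vector with covariance $Q^{-1}$. Each $x_e$ is then Gaussian with variance $\sigma_e^2=O(1/k)$. On $\mathcal C$ define
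\[
F=\sum_e\Big(\log\cos x_e+\frac{x_e^2}2\Big),\qquad
\Psi=\prod_{e\text{ shared}}(1+\ii\mu_e\tan x_e).
\]
Since $N\mu^2=o(1)$, Claim \ref{claim:local} gives
\begin{equation}\label{eq:gauss}
P=\Gamma\Big(\E\big[\mathbf 1_{\mathcal C}\,e^{F}\,\Psi\,e^{-\ii\langle a,\theta\rangle}\big]+O\big(e^{-\Omega(k^{3/5})}\big)\Big).
\end{equation}

We first dispose of $\Psi$. There are $O(NM)=O(k^2\log^2k)$ shared pairs, so on $\mathcal C$ we have $\sum_e\mu_e^2x_e^2=O(\rho^2\log^2k)=o(1)$. Hence on $\mathcal C$ we have $|\Psi|=1+o(1)$ and
\[
\Psi=\exp\Big(\ii\sum_e\mu_ex_e+O\Big(\sum_e|\mu_e||x_e|^3\Big)+o(1)\Big).
\]
The coefficients of the linear form $\sum_e\mu_ex_e$ in $\theta$ are $O(M/k)$, so its variance is $O(NM^2/k^3)=o(1)$. The second sum has expectation $O(NMk^{-5/2})=o(1)$. Thus $\mathbf 1_{\mathcal C}\Psi$ is bounded and tends to $1$ in probability.

To handle $F$, put $\eta=k^{-1/2}\log k$ and
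\[
F^*=-\frac1{12}\sum_e\min(x_e^4,\eta^4),\qquad F_0=-\frac14\sum_e\sigma_e^4.
\]
Gaussian tail bounds give $\E F^*=F_0+o(1)$. Each partial derivative of $F^*$ is $O(k\eta^3)$. As a function of the standard Gaussian vector $Q^{1/2}\theta$, it therefore has squared Lipschitz constant $O(Nk\eta^6)=o(1)$. Lemma \ref{lem:conc}(i), applied to $2F^*$, and Jensen's inequality show that $e^{F^*-F_0}\to1$ in $L^2$. Now $F\le F^*$ throughout $\mathcal C$. Moreover, with high probability $\theta\in\mathcal C$ and all $|x_e|\le\eta$, and then $F^*-F=O(Nk\eta^6)=o(1)$. It follows that $\mathbf 1_{\mathcal C}e^{F-F_0}\to1$ in $L^1$. Since $F_0=O(\sqrt k)$, equation \eqref{eq:gauss} becomes
\begin{equation}\label{eq:almost}
P=\Gamma e^{F_0}\big(e^{-a^TQ^{-1}a/2}+o(1)\big).
\end{equation}

It remains to evaluate the three factors, using $\|H\|=O(M/k)$. First,
\[
a^TQ^{-1}a=(1+o(1))\,a^TQ_0^{-1}a=\frac12\sum_ia_i^2+o(1).
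\]
Second, $\tr H^3$ vanishes for a two-layered system, and is $O(\|H\|\tr H^2)=o(1)$ when $m=O(1)$. In both cases $N\|H\|^4=o(1)$ and $\sum c_{ij}^3=O(NM^2)=o(k^3)$. So \eqref{eq:trace} gives
\[
-\frac12\log\det(I+H)=\frac14\tr H^2+o(1)=\sum_{i<j}\frac{c_{ij}^2(c_{ij}-1)}{2k^2}+o(1).
\]
Third, we have $Q^{-1}=Q_0^{-1/2}(I-H+O(\|H\|^2))Q_0^{-1/2}$, and the diagonal blocks of $H$ vanish. For an unshared pair $e\subseteq B_i$ this gives $\sigma_e^2=\frac2{b_i-1}(1+O(M^2/k^2))$. For a pair lying in $m_e\ge2$ blocks it gives $\sigma_e^2=\frac{2m_e}k(1+O(M/k))$. The resulting errors in $\sum_e\sigma_e^4$ total $O(mM^2/k^2+NM^2/k^3)=o(1)$. Therefore
\[
F_0=-\sum_i\frac{\binom{b_i}2}{(b_i-1)^2}-\sum_e\frac{m_e(m_e-1)}{k^2}+o(1)
=-\frac m2-\sum_{i<j}\frac{c_{ij}(c_{ij}-1)}{k^2}+o(1).
\]
Substitute these estimates and \eqref{eq:Gamma} into \eqref{eq:almost}. The lemma follows because $c^2(c-1)-2c(c-1)=(c)_3$.
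\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
We may assume that $b$ is large. The first statement is Lemma \ref{lem:upper} with one block. For the second, we may assume $|a|\le b-1$. Give every sign the mean $\beta=a/(b-1)$. This multiplies the probability of each graph of level $a$ by
\[
\exp\left(\binom b2\Big(\frac{1+\beta}2\log(1+\beta)+\frac{1-\beta}2\log(1-\beta)\Big)\right)\ge e^{\binom b2\beta^2/2}\ge e^{a^2/4}.
\]
If $|a|\le b^{2/3}$, then by Lemma \ref{lem:upper} the biased probability of level $a$ is at most $\gamma(b)e^{O(1+a^2/b)}$. Otherwise it is at most $1\le\gamma(b)e^{a^2/8}$. In both cases the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
Remove the vertices one by one, always from a currently largest class. When $j$ vertices remain, let $o_j$ be the number of them outside the class from which we are about to remove a vertex. Then $o_j\ge\min(\ell,\lfloor j/2\rfloor)$. Indeed, $o_b=\ell$. If the largest class is unique then $o_{j-1}=o_j$, and otherwise all classes have size at most $j/2$ and $o_{j-1}\ge\lfloor(j-1)/2\rfloor$.

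On removing a vertex, expose its $o_j$ pairs that are still unknown. The largest atom of $\operatorname{Bin}(o,1/2)$ is at most $(o+1)^{-1/2}$, so the probability in question is at most $\prod_j(o_j+1)^{-1/2}$. With $L=2\ell+2$ we have $o_j+1\ge(\ell+1)\min(1,j/L)$, and $\prod_j\min(1,j/L)\ge L!/L^L\ge e^{-L}$.
\end{proof}

\section{Large induced subgraphs}

We show that the number of regular induced subgraphs of nearly maximum order is asymptotically Poisson. Lemma \ref{lem:llt} gives the contribution of nearly disjoint sets to the factorial moments, and the other lemmas rule out large intersections.

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Let $k=\lfloor k_n\rfloor$ and $\nu_b=\binom nb\gamma(b)$, so that $\lambda_b=\Theta(\nu_b)$ and $k^2/n=\Theta(\sqrt k)$. In the Appendix we check that
\begin{equation}\label{eq:nu}
\nu_k=\Theta(1),\qquad \frac{\nu_{b+1}}{\nu_b}\text{ decreases with }b,\qquad
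\frac{\nu_{b+1}}{\nu_b}\to e^{-3/2}\text{ for }b=k+O(1).
\end{equation}
Hence, for fixed $L$ and large $n$, the sum $\sum_{b\ge x}\lambda_b$ is $O(e^{-L})$ at $x=k+L$ and $\Omega(e^L)$ at $x=k-L$. Both sides of the asserted formula are monotone in $x$. It therefore suffices to prove it when $x-k$ is a fixed integer, and the second statement of the theorem then follows too.

Fix a large $L$. Call a pair $(A,a)$ a \emph{candidate} if $x\le|A|\le x+L$, $|a|\le L$ and $a$ is admissible for $|A|$. It \emph{occurs} if $A$ has level $a$. Let $X$ be the number of candidates that occur. By Corollary \ref{cor:one} and \eqref{eq:nu}, the expected number of regular induced subgraphs of order at least $x$ that $X$ does not count is $O(e^{-L})$. By Lemma \ref{lem:llt},
\[
\E X=\sum_{b\ge x}\lambda_b+O(e^{-L})+o(1).
\]
Since $L$ is arbitrary, it is enough to show that $\PP[X=0]=e^{-\E X}+o(1)$.

For fixed $r$, call a sequence of candidates $(A_1,a_1),\dots,(A_r,a_r)$ \emph{separated} if $|A_i\cap A_j|\le M$ for all $i\ne j$. Two random sets of the relevant sizes meet in $O(\sqrt k)$ vertices on average. So for each choice of sizes and levels, all but a $o(1)$ fraction of the sequences are separated. By Lemma \ref{lem:llt}, in which now $\sum(c_{ij})_3=o(k^2)$, the expected number of separated sequences whose members all occur is $(\E X)^r+o(1)$.

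\begin{claim}\label{claim:isolated}
Fix a separated sequence and condition on $G[A_1],\dots,G[A_r]$ in any way. Consider the candidates $(A,a)$ such that $A$ is contained in no $A_j$ but meets some $A_j$ in more than $M$ vertices. The expected number of them that occur is $o(1)$.
\end{claim}

\begin{proof}
We may fix $a$ and $b=|A|$. Let $I=A\cap\bigcup_jA_j$ and $i=|I|>M$, and let $\ell=\min_j|A\setminus A_j|\ge1$.

Suppose first that $i\le k/2$. As in \cite{KSW}, expose the pairs inside $I$, then those between $I$ and $A\setminus I$, and then those inside $A\setminus I$. By Corollary \ref{cor:one}, the candidate occurs with probability at most
\[
(b-i+1)^{-i/2}\cdot O(\gamma(b-i))=e^{O(i)}\gamma(b).
\]
There are at most $(O(k)/i)^i(2b/n)^i\binom nb$ such sets $A$. The total for this case is at most $\nu_b\sum_{i>M}(O(\sqrt k)/i)^i=o(1)$.

Suppose next that $\ell\le k/\log^2k$. There are $e^{o(k)}$ such sets. Choose $j$ with $|A\setminus A_j|=\ell$, and a vertex $u\in A\setminus A_j$. There are $k-o(k)$ vertices $v\in A\cap A_j$ that lie in no other set of the sequence, and for them $\xi_{uv}$ has not been exposed. Once all other pairs are known, the condition $D_A(v)=a$ allows at most one value of each $\xi_{uv}$. The total for this case is at most $2^{-k+o(k)}$.

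Finally, suppose that $i>k/2$ and $\ell>k/\log^2k$. Since $n/k=O(\sqrt k)$, there are at most $e^{O(k)}\binom n{\lceil b-k/2\rceil}=k^{k/4+o(k)}$ such sets. Expose all pairs touching the $O(M)$ vertices that lie in two or more of the $A_j$, and delete these vertices from $A$. Partition the rest of $A$ into its intersections with the $A_j$ and singletons. At least $\ell-O(M)$ vertices lie outside the largest class, so Lemma \ref{lem:crude} bounds the probability by $k^{-k/2+o(k)}$. The total is again $o(1)$.
\end{proof}

Call an occurring candidate $(A,a)$ \emph{isolated} if no other occurring candidate $(A',a')$ has $|A'|\ge|A|$ and $|A\cap A'|>M$. Let $X'$ be the number of isolated candidates. Any sequence of distinct isolated candidates is separated. Conversely, suppose that a separated sequence occurs and that $A'$ witnesses that $(A_j,a_j)$ is not isolated. Then $A'$ is not contained in $A_j$ because of its size, and it is not contained in another set of the sequence because $|A'\cap A_j|>M$. By Claim \ref{claim:isolated}, such a witness exists with conditional probability $o(1)$.

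It follows that the $r$th factorial moment of $X'$ is $(\E X)^r+o(1)$ for every fixed $r$. The case $r=1$ shows that $X=X'$ with high probability. Since $\E X$ is bounded, the method of moments (see \cite[Chapter 6]{JLR}) gives $\PP[X=0]=e^{-\E X}+o(1)$.
\end{proof}

\section{Partitioning}

In this section we prove Theorem \ref{thm:partition}. The lower bound is a first moment calculation. By Corollary \ref{cor:one}, a set of size $b$ induces a regular graph with probability at most $C(2/(\pi b))^{b/2}$, for an absolute constant $C$. The expected number of partitions into regular parts of given sizes $b_1,\dots,b_t$ is therefore at most
\[
C^t\prod_{i=1}^t\Big(\frac n{b_i}\Big)^{b_i}\Big(\frac2{\pi b_i}\Big)^{b_i/2}\le C^t\Big(\frac t\tau\Big)^{3n/2},
\]
where we used $\sum_ib_i\log b_i\ge n\log(n/t)$. Summing over the sizes and over $t\le\tau-n^{-1/4}$ gives $\exp(O(n^{1/3}\log n)-\Omega(n^{5/12}))=o(1)$.

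For the upper bound, set
\[
t=\lceil\tau+n^{-1/4}\rceil,\qquad k=n/t,\qquad s=\sqrt k/n.
\]
Then $t$, $k/t$ and $\sqrt k$ are all $\Theta(n^{1/3})$, and $s=\Theta(1/k)$. Choose sizes $b_i=k+O(1)$ with sum $n$, such that $b_i\equiv1\pmod4$ for all $i<t$. Put $a_i=0$ for $i<t$, and let $a_t\in\{0,1,2\}$ be admissible for $b_t$. Let $\mathcal P$ be the set of ordered partitions $\cU=(U_1,\dots,U_t)$ with these sizes. Let $\cE_\cU$ be the event that every $U_i$ has level $a_i$, and let $p=\PP[\cE_\cU]$. We will show that with high probability some $\cE_\cU$ holds.

Write $\Lambda_i=t^{b_i}\gamma(b_i)$. Lemma \ref{lem:llt} gives $p=\Theta(\prod_i\gamma(b_i))$, and Stirling's formula gives $|\mathcal P|=t^ne^{-O(t\log n)}$. Thus
\begin{equation}\label{eq:first}
|\mathcal P|\,p=e^{O(t\log n)}\prod_i\Lambda_i,\qquad
\log\Lambda_i=\frac{3b_i}2\log\frac t\tau+O(1)=\Omega(n^{1/12}).
\end{equation}

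Here is the reason for using weights. On $\cE_\cU$ the degrees inside the parts do not fluctuate, so the signed degrees in the whole graph have variance about $n-k$ rather than $n$. We restore the missing variance by biasing the pairs between the parts.

For $g\in\{-s,s\}^n$ and a pair $e=uv$, let $g_e=g_u+g_v$. Write $e\in\cU$ if $e$ lies inside a part of $\cU$, and define
\[
Z_{\cU,g}=\frac{\mathbf 1_{\cE_\cU}}p\prod_{e\notin\cU}\frac{e^{g_e\xi_e}}{\cosh g_e},\qquad
Z=\frac1{2^n|\mathcal P|}\sum_{\cU,g}Z_{\cU,g}.
\]
Then $\E Z=1$, and $Z>0$ only if some $\cE_\cU$ holds. By Chebyshev's inequality it suffices to prove that
\begin{equation}\label{eq:goal}
\E Z^2\le1+o(1).
\end{equation}

Fix $\cU,\cV\in\mathcal P$ and $g,h\in\{-s,s\}^n$. Split the pairs of vertices into four sets: $S_2$ (in both partitions), $S_\cU$ (in $\cU$ only), $S_\cV$ (in $\cV$ only) and $S_0$ (in neither). On $\cE_\cU\cap\cE_\cV$ we have
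\[
\sum_{e\in\cV}g_e\xi_e+\sum_{e\in\cU}h_e\xi_e=A,\qquad\text{where }A=a_t\sum_{v\in V_t}g_v+a_t\sum_{v\in U_t}h_v.
\]
On this event, therefore,
\[
\sum_{e\notin\cU}g_e\xi_e+\sum_{e\notin\cV}h_e\xi_e=A+\sum_{e\in S_0}(g_e+h_e)\xi_e-\sum_{e\in S_2}(g_e+h_e)\xi_e.
\]
Let $\PP_{g,h}$ be the product measure in which $\xi_e$ has mean $-\tanh(g_e+h_e)=O(1/k)$ for $e\in S_2$ and mean zero otherwise. The event does not depend on the pairs in $S_0$, so
\begin{equation}\label{eq:pair}
\E[Z_{\cU,g}Z_{\cV,h}]=W(g,h)\cdot\frac{\PP_{g,h}[\cE_\cU\cap\cE_\cV]}{p^2},
\end{equation}
where
\[
W(g,h)=e^A\,\frac{\prod_{e\in S_0\cup S_2}\cosh(g_e+h_e)}{\prod_{e\in S_0\cup S_\cV}\cosh g_e\ \prod_{e\in S_0\cup S_\cU}\cosh h_e}.
\]
From now on $c_{ij}=|U_i\cap V_j|$, and $\overline W$ denotes the average of $W(g,h)$ over $g$ and $h$.

\begin{definition}
The pair $(\cU,\cV)$ is \emph{typical} if $c_{ij}\le M$ for all $i$ and $j$, and \emph{atypical} otherwise.
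\end{definition}

\begin{claim}\label{claim:weight}
For every pair of partitions, $\overline W\le e^{O(t)}$. For a typical pair,
\[
\overline W=\exp\Big(-\frac{k^2}{2n}+2s^2\Big(\sum_{i,j}c_{ij}^2-k^2\Big)+o(1)\Big).
\]
\end{claim}

\begin{proof}
Since $\log\cosh y=y^2/2+O(y^4)$ and $n^2s^4=o(1)$,
\[
\log W=A+\sum_{S_0\cup S_2}g_eh_e+\frac12\sum_{S_2}(g_e^2+h_e^2)-\frac12\sum_{S_\cV}g_e^2-\frac12\sum_{S_\cU}h_e^2+o(1).
\]
For $v\in U_i\cap V_j$ put $c_v=c_{ij}$. The vertex $v$ lies in $c_v-1$ pairs of $S_2$, and in $k-c_v+O(1)$ pairs of each of $S_\cU$ and $S_\cV$. Expand $g_e$ and $h_e$, and collect the quadratic terms that involve a single vertex. As $ns^2=o(1)$, we obtain
\[
\log W=\sum_vn_vg_vh_v+s^2\sum_v(2c_v-k)+Y+o(1),\qquad n_v=n-2k+2c_v+O(1).
\]
Here $Y$ consists of $A$ and the quadratic terms involving two different vertices.

Condition on all the products $g_vh_v$. The signs $g_v/s$ remain independent and uniform, and $Y$ is a polynomial of degree two in them, with mean zero and variance $O(ks^2+n^2s^4)=o(1)$. By Lemma \ref{lem:conc}(iii),
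\[
\log\overline W=\sum_v\log\cosh(n_vs^2)+2s^2\sum_{i,j}c_{ij}^2-\frac{k^2}n+o(1).
\]
Each of the three terms is $O(k^2/n)=O(t)$, which proves the first statement. For a typical pair $n_v=n-2k+O(M)$, and so
\[
\sum_v\log\cosh(n_vs^2)=\frac{ns^4}2\big(n^2-4nk+O(k^2+nM)\big)+O(n^5s^8)=\frac{k^2}{2n}-2s^2k^2+o(1).
\]
This gives the second statement.
\end{proof}

We can now check that the weights cancel the correlation between typical partitions.

\begin{claim}\label{claim:typical}
The typical pairs contribute at most $1+o(1)$ to $\E Z^2$.
\end{claim}

\begin{proof}
The parts of $\cU$ and $\cV$ form a two-layered system whose set of shared pairs is $S_2$. Apply Lemma \ref{lem:llt} to this system and to each partition separately. For a typical pair we get, uniformly in $g$ and $h$,
\[
\frac{\PP_{g,h}[\cE_\cU\cap\cE_\cV]}{p^2}=(1+o(1))\exp\Big(\sum_{i,j}\frac{(c_{ij})_3}{2k^2}\Big).
\]
By Claim \ref{claim:weight}, the average of \eqref{eq:pair} over $g$ and $h$ is then $(1+o(1))e^Y$, where now
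\[
Y=\sum_{i,j}\Big(\frac{(c_{ij})_3}{2k^2}+2s^2c_{ij}^2\Big)-\frac{k^2}{2n}-2s^2k^2.
\]
Fix $\cU$ and obtain $\cV$ from it by a uniformly random permutation of the vertices. Each $c_{ij}$ is hypergeometric, and therefore
\[
\E\sum_{i,j}(c_{ij})_3=\sum_{i,j}\frac{(b_i)_3(b_j)_3}{(n)_3}=\frac{k^4}n\big(1+O(1/k)\big),\qquad
\E\sum_{i,j}c_{ij}^2=k^2+O(n).
\]
It follows that $\E Y=o(1)$. Define $Y'$ in the same way as $Y$, with $\min(c_{ij},M)$ in place of $c_{ij}$. Then $Y'\le Y$, with equality for typical pairs. A transposition changes at most four of the $c_{ij}$, each by one, so it changes $Y'$ by $O(M^2/k^2)$. Since $nM^4/k^4=o(1)$, Lemma \ref{lem:conc}(ii) gives $\E e^{Y'}\le1+o(1)$.
\end{proof}

We turn to the atypical pairs. Fix $\cU$, and view $\cV$ as a labelling of the vertices by $1,\dots,t$. The labelling of a single part $U_i$ splits it into classes of sizes $c_{i1},\dots,c_{it}$. Call this labelling \emph{light} if all classes have size at most $k/100$, and \emph{heavy} otherwise. Give it the cost
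\[
w_i=\begin{cases}
\gamma(b_i)\exp\big(C_0\sum_jc_{ij}^3/k^2\big)&\text{if it is light},\\[2pt]
e^{\ell+1}(\ell+1)^{-b_i/2},\ \text{ where }\ell=b_i-\max_jc_{ij},&\text{if it is heavy},
\end{cases}
\]
where $C_0$ is the implied constant in Lemma \ref{lem:upper}.

Apply that lemma to the system formed by all parts of $\cV$ and the light parts of $\cU$. Inside a heavy part, the pairs joining different classes are unbiased and lie in no other part of either partition. So we may then apply Lemma \ref{lem:crude} to each heavy part in turn. The outcome is
\[
\PP_{g,h}[\cE_\cU\cap\cE_\cV]\le e^{O(t)}\,p\prod_iw_i.
\]
By \eqref{eq:first}, \eqref{eq:pair} and Claim \ref{claim:weight}, the atypical pairs contribute to $\E Z^2$ at most
\begin{equation}\label{eq:atyp}
e^{O(t\log n)}\sum_{\cV:\ (\cU,\cV)\text{ atypical}}\ \prod_{i=1}^t\frac{w_i}{\Lambda_i}.
\end{equation}
We bound this sum one part at a time.

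\begin{claim}\label{claim:rows}
For each $i$, the sum of $w_i/\Lambda_i$
\begin{enumerate}[(i)]
\item over all labellings of $U_i$ is $O(1)$;
\item over the non-constant labellings with a class larger than $M$ is at most $e^{-M}$;
\item over the labellings that avoid a given label is at most $e^{-n^{1/13}}$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $b=b_i$. The constant labellings have total cost $et$. The heavy labellings with a given $\ell\ge1$ have total cost at most
\[
t\binom b\ell t^\ell e^{\ell+1}(\ell+1)^{-b/2}.
\]
For $\ell\le k/\log^2k$ this is at most $2^{-k/2+o(k)}$. For $k/\log^2k<\ell<b-k/100$ it is at most $k^{(\ell-b)/2+o(k)}\le e^{-k}$, because $t=O(\sqrt k)$. So the non-constant heavy labellings have total cost at most $e^{-k/4}$.

Let $K$ be a large constant, and let $\Sigma$ be the total size of the classes larger than $K\sqrt k$. A light labelling has cost $O(\gamma(b)e^{C_0\Sigma})$. In a uniformly random labelling, the probability that certain given labels have classes of sizes $c_1,c_2,\dots$ is at most $\prod_j(b/t)^{c_j}/c_j!$. Since $b/t=O(\sqrt k)$, for $K$ large enough we have
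\[
\E e^{(C_0+2)\Sigma}\le\Big(1+\sum_{c>K\sqrt k}\frac{(e^{C_0+2}b/t)^c}{c!}\Big)^t\le2.
\]
Hence, for $y\ge K\sqrt k$, the light labellings with a class larger than $y$ have total cost $O(\Lambda_ie^{-2y})$.

Finally, each labelling with no class larger than $K\sqrt k$ has cost $O(\gamma(b))$. These labellings have total cost $O(\Lambda_i)$, and those among them that avoid a given label have total cost $O((t-1)^b\gamma(b))=O(\Lambda_ie^{-b/t})$.

All three statements follow by adding these bounds, with $y=M$ for (ii) and $y=K\sqrt k$ for (i) and (iii). Here we use $b/t=\Theta(n^{1/3})$ and the bound $\log\Lambda_i=\Omega(n^{1/12})$ from \eqref{eq:first}.
\end{proof}

Consider an atypical pair. If no part of $\cU$ has a constant labelling, then some part is as in (ii). The corresponding terms of the sum in \eqref{eq:atyp} add up to at most $e^{O(t)-M}$. Otherwise $U_i\subseteq V_j$ for some $i$ and $j$. Then $V_j$ has only $O(1)$ further vertices, so all but $O(1)$ parts of $\cU$ avoid the label $j$. After choosing $j$ and the exceptional parts, we see from (i) and (iii) that these terms add up to at most $\exp(O(t)-(t-O(1))n^{1/13})$. Thus \eqref{eq:atyp} is at most
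\[
e^{O(t\log n)}\big(e^{-M}+e^{-tn^{1/13}/2}\big)=o(1),
\]
as $M=\Theta(t\log^2n)$. Together with Claim \ref{claim:typical}, this proves \eqref{eq:goal}, and with it Theorem \ref{thm:partition}. \qed

\appendix

\section{Proof of Equation (\ref{eq:nu})}

From the definition of $\gamma$,
\[
\frac{\nu_{b+1}}{\nu_b}=\frac{n-b}{b+1}\cdot\sqrt{\frac2{\pi(b+1)}}\cdot\Big(1+\frac1b\Big)^{-b/2}.
\]
Each of the three factors decreases with $b$. If $b=(1+o(1))\alpha n^{2/3}$, then the product of the first two tends to $\alpha^{-3/2}\sqrt{2/\pi}=e^{-1}$, and the third tends to $e^{-1/2}$.

For $b=\Theta(n^{2/3})$ we have $n(n-1)\cdots(n-b+1)=n^b\exp(-b^2/(2n)+O(1))$. Stirling's formula then gives
\[
\log\nu_b=\frac{3b}2\log\frac{\alpha n^{2/3}}b-\frac{b^2}{2n}-\frac13\log n+O(1).
\]
Write $b=\alpha n^{2/3}+y$ with $y=O(n^{1/3})$. The right-hand side becomes
\[
-\frac32y-\frac{\alpha^2}2n^{1/3}-\frac13\log n+O(1).
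\]
This is $O(1)$ when $y=-\frac{\alpha^2}3n^{1/3}-\frac29\log n+O(1)$, and in particular for $b=k$.

\end{document}
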